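# Absent permutations: the second-order term in Karp's supersequence problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n)$ be the length of a shortest word over $n$ letters that contains every permutation of these letters as a subsequence. Karp's problem, published in 1972, asks for $f(n)$. We prove that, for all large $n$,
$$n^2-O(n\log^4 n)\;\le\; f(n)\;\le\; n^2-\tfrac15\,n\sqrt{\log_2 n}.$$
The lower bound improves the bound $n^2-O(n^{7/4+\varepsilon})$ of Kleitman and Kwiatkowski from 1976. The upper bound gives the first superlinear saving over $n^2$; earlier constructions saved at most $(5/2+o(1))n$. Together they determine $n^2-f(n)$ up to the power of the logarithm.

## 1. Introduction

A word $v$ is an *absent subsequence* of $w$ if it cannot be obtained from $w$ by deleting letters. It is *minimal* if no proper subsequence of $v$ is absent. Kosche, Koß, Manea and Siemer [10] developed the theory of shortest and minimal absent subsequences. Manea, Ringleb, Siemer and Winkler [12] gave optimal algorithms for listing them.

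The basic extremal question about these objects is which absent subsequences are forced by the length of $w$ alone. If letters may repeat, the answer is easy. A word over $[n]=\{1,\dots,n\}$ of length less than $kn$ has an absent subsequence $c^k$, while $(12\cdots n)^k$ has no absent subsequence of length $k$. Hébrard's arch factorisation [8] refines this observation to every individual word.

If letters may not repeat, we reach a classical open problem. Call a word *complete* for an alphabet if no permutation of that alphabet is absent from it. Let $f(n)$ be the least length of a complete word for $[n]$. Determining $f(n)$ is Problem 36 in the 1972 list of Chvátal, Klarner and Knuth [5], where it is attributed to Karp. Engen and Vatter [6] survey its history.

### Previous results

Newey [14] proved $f(n)\le n^2-2n+4$ for $n\ge3$, with equality for $3\le n\le7$. Other constructions of this length are due to Adleman [1], Koutas and Hu [11], Galbiati and Preparata [7], and Mohanty [13]. The later improvements are as follows.

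| Source | Upper bound for large $n$ |
|---|---|
| Zălinescu, 2011 [18] | $n^2-2n+3$ |
| Radomirović, 2012 [15] | $\lceil n^2-\frac73n+\frac{19}3\rceil$ |
| Tan, 2022 [16] | $n^2-(\frac52-\varepsilon)n+O_\varepsilon(1)$ |

In the other direction, Kleitman and Kwiatkowski [9] proved in 1976 that
$$f(n)\ge n^2-O_\varepsilon(n^{7/4+\varepsilon}).$$
This is the best lower bound recorded in [6, 16]. (The bibliography of [17] lists a further item, *Improvement on the lower bound of supersequence over finite set*, which I have not seen.)

Besides the guess $f(n)=n^2-2n+4$, Newey proposed a competing formula that grows like $n^2-n\log_2 n$; see [6].

### New results

All logarithms are to base 2.

**Theorem 1.** For all sufficiently large $n$,
$$f(n)\le n^2-\tfrac15\,n\sqrt{\log n}.$$

**Theorem 2.** There is an absolute constant $C$ such that, for all $n\ge1$,
$$f(n)\ge n^2-Cn\log^4n.$$

Thus $f(n)=n^2-n^{1+o(1)}$, but $f(n)$ is not $n^2-O(n)$. Newey's competing prediction has the correct shape, up to the power of the logarithm.

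Call a word *injective* if it has no repeated letter. The two theorems show that forbidding repetitions in an absent subsequence has an additive cost that is polylogarithmic but unbounded.

**Corollary 3.** Let $w$ be a word over $[n]$, and let $k\le n$ be an integer with $k>|w|/n+C\log^4n$. Then $w$ has an injective minimal absent subsequence over $[n]$ of length at most $k$. For large $n$, this fails if $C\log^4n$ is replaced by $\frac16\sqrt{\log n}$.

*Proof.* If $w$ contained every injective word of length $k$, then $w(12\cdots n)^{n-k}$ would be complete, contradicting Theorem 2. An absent injective word contains a minimal absent subsequence, which is again injective. For the last assertion, take $k=n$ and the word from Theorem 1. ∎

Section 2 proves Theorem 1. Section 3 proves a result about arbitrary sequences of linear orders, from which Section 4 deduces Theorem 2. Apart from the Chernoff bound and elementary facts about polytopes, the proofs are self-contained. Notation is local to each section, and constants are not optimised.

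## 2. A superlinear saving

Our word consists of $n-K$ rounds. Each letter occurs in every round, at a place called its phase. A greedy embedding advances by at most one round per letter, so a permutation fits as soon as its embedding falls $K$ rounds behind this pace. Changing phase makes the embedding fall behind.

We let several small classes of letters change their phases at random, each class on its own time scale. Each change costs an extra occurrence of the letter, but the total cost is only $n$. In return, each class forces a separate delay.

### Parameters and phases

Let $n$ be large, and put
$$K=\Big\lceil\tfrac15\sqrt{\log n}\Big\rceil+1,\qquad J=4K+1,\qquad q=4n,\qquad h_j=\lceil n^{3/5}\rceil\,5^{Kj}\quad(0\le j\le J).$$
We have $5^{KJ}=n^{(4\log5)/25+o(1)}$ and $(4\log 5)/25<0.38$. Hence $h_J\le n$.

For $j\in[J]$ put
$$N_j=\lfloor h_j/J\rfloor,\qquad M_j=\lceil n/h_j\rceil\le n^{2/5}.$$
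Since $\sum_jN_j\le n$, we can choose disjoint sets $\Sigma_1,\dots,\Sigma_J\subseteq[n]$ with $|\Sigma_j|=N_j$.

An *arc* is a possibly empty set of consecutive residues in $\mathbb Z_q$. A *$j$-system* is a sequence $(A_1,\dots,A_{M_j})$ of subsets of $\mathbb Z_q$ such that

- each $A_e$ is a union of two arcs, each of size at most $q/4$;
- $\sum_e|A_e|\le(K+1)q$.

Given *phases* $\theta(c,e)\in\mathbb Z_q$ for $c\in\Sigma_j$ and $e\in[M_j]$, say that $c$ *avoids* the system if $\theta(c,e)\notin A_e$ for every $e$.

**Lemma 4.** For each $j\in[J]$, the phases can be chosen so that every $j$-system is avoided by more than $8Kh_{j-1}+M_j$ letters of $\Sigma_j$.

*Proof.* Choose the phases independently and uniformly, and fix a system. Since $1-x\ge4^{-x}$ on $[0,\frac12]$, each letter avoids it with probability
$$\prod_e(1-|A_e|/q)\ge4^{-K-1}.$$
The number of avoiding letters is binomial. For large $n$, its mean $\mu$ satisfies
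$$\mu\ge\frac{h_j}{2J}\,4^{-K-1}=\frac{(5/4)^K}{8J}\,h_{j-1}\ge20Kh_{j-1}.$$
In particular, $\mu\ge n^{3/5}$ and $\mu/2>8Kh_{j-1}+M_j$.

By the Chernoff bound, fewer than $\mu/2$ letters avoid the system with probability at most $\exp(-n^{3/5}/8)$. There are at most $q^{4M_j}=\exp(O(n^{2/5}\log n))$ systems. A union bound finishes the proof. ∎

Fix such phases for every $j$.

### The word

Call the integers $1,\dots,qn$ *ticks*. Divide them into $n$ *rounds* of $q$ consecutive ticks. For each $j$, group the rounds into $M_j$ consecutive *$j$-epochs* of $h_j$ rounds each; the last epoch may be shorter.

Give each letter $c$ a set $X_c$ of ticks.

- If $c\in\Sigma_j$, then $X_c$ consists of the ticks congruent to $\theta(c,e)$ modulo $q$ in the $e$-th $j$-epoch, for every $e$, together with all ticks divisible by $qh_j$.
- If $c$ lies in no $\Sigma_j$, then $X_c$ consists of the ticks divisible by $q$.

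Any $q$ consecutive ticks contain an element of $X_c$. Indeed, for $c\in\Sigma_j$, they either lie in one $j$-epoch or include a multiple of $qh_j$.

Form $W$ by going through the ticks $x=1,\dots,q(n-K)$ and writing, at tick $x$, all letters $c$ with $x\in X_c$, in any order. Then
$$|W|\le n(n-K)+\sum_{j=1}^JN_j\frac n{h_j}\le n^2-(K-1)n\le n^2-\tfrac15n\sqrt{\log n}.$$

### Proof of Theorem 1

It remains to show that $W$ is complete. Let $c_1\cdots c_n$ be a permutation. Put $t_0=0$, and let $t_i$ be the least element of $X_{c_i}$ greater than $t_{i-1}$. Inductively, $t_i$ exists and $t_i\le t_{i-1}+q\le qi$. The *lag*
$$\lambda_i=qi-t_i$$
is therefore nonnegative and nondecreasing, and $t_i\equiv-\lambda_i\pmod q$.

If $\lambda_n\ge Kq$, then $t_n\le q(n-K)$, so the permutation is a subsequence of $W$. Suppose instead that $\lambda_n<Kq$.

Partition the indices into $4K$ possibly empty intervals, called *stages*:
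$$\{\,i\in[n]:(s-1)q/4\le\lambda_i<sq/4\,\},\qquad s\in[4K].$$
The $4K+1$ ranges $[2h_{j-1},2h_j)$, for $j\in[J]$, are disjoint. So we can fix $j$ such that no stage has its size in $[2h_{j-1},2h_j)$. Call a stage *long* if its size is at least $2h_j$, and *short* otherwise. The short stages together contain at most $8Kh_{j-1}$ indices.

If $i$ and $i'$ are the first and last indices of a long stage, then
$$t_{i'}-t_i>q(2h_j-1)-q/4\ge qh_j.$$
Thus the ticks of a long stage do not fit inside one $j$-epoch. Consequently, each $j$-epoch contains ticks from at most two long stages.

Consider a long stage and a $j$-epoch containing some of its ticks. The corresponding indices form an interval $[a,b]$. The residues of their ticks lie in the arc $\{-\lambda_b,\dots,-\lambda_a\}$, whose size is $\lambda_b-\lambda_a+1\le q/4$.

Let $A_e$ be the union of the at most two arcs obtained in this way for epoch $e$. The index intervals $[a,b]$ are pairwise disjoint, so
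$$\sum_e|A_e|\le\lambda_n+2M_j\le(K+1)q.$$
Hence $(A_e)$ is a $j$-system.

Now let $c_i\in\Sigma_j$. Suppose that $i$ lies in a long stage and $t_i$ is not divisible by $qh_j$. If $e$ is the epoch of $t_i$, then $t_i\equiv\theta(c_i,e)$, so $\theta(c_i,e)\in A_e$. Such a letter does not avoid the system.

The ticks $t_i$ are distinct, so at most $M_j$ of them are divisible by $qh_j$. Therefore at most $8Kh_{j-1}+M_j$ letters of $\Sigma_j$ avoid the system. This contradicts Lemma 4. ∎

## 3. Injective sequences with few ascents

Let $<_1,<_2,\dots$ be arbitrary linear orders on one set. An *ascent* of a sequence $(c_t)$ is an index $t$ with $c_t<_tc_{t+1}$. Note that each consecutive pair is compared in its own order.

A uniformly random constant sequence has uniformly distributed entries and no ascents. The next theorem makes the entries distinct, keeps them exactly uniform, and introduces few ascents.

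**Theorem 5.** Let $A$ be a set of $N\ge2$ elements, and let $T$ be a power of two with $1\le T\le N/(2\log N)$. For any linear orders $<_1,\dots,<_{T-1}$ on $A$, there is a random sequence $c_1,\dots,c_T$ such that

1. its entries are always distinct;
2. each $c_t$ is uniformly distributed on $A$;
3. the expected number of ascents is at most $256\log^2N$.

We build many disjoint short sequences, join them in pairs, and discard half of the results. The discarded elements become available again. This resembles the merge-and-reduce construction of geometric samples [4].

The halving uses the following lemma. Its proof adapts the floating-variable method of Beck and Fiala [2], in the form Bohus [3] used for permutations.

### A sampling lemma

For $g\in\mathbb R^p$, set $g(0)=0$ and $\operatorname{var}(g)=\sum_{y=1}^p|g(y)-g(y-1)|$.

**Lemma 6.** Let $V>0$, and let $(g_x)_{x\in X}$ be a finite family in $\mathbb R^p$ with $\operatorname{var}(g_x)\le V$. For each integer $1\le m\le|X|$, there is a random $m$-element set $Y\subseteq X$ such that $\Pr(x\in Y)=m/|X|$ for all $x$, and always
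$$\Big\|\frac1m\sum_{x\in Y}g_x-\frac1{|X|}\sum_{x\in X}g_x\Big\|_\infty\le\frac{4V\log|X|}m.$$

*Proof.* Maintain a vector $\xi\in[0,1]^X$ with coordinate sum $m$. Initially every coordinate equals $m/|X|$. Let $G$ be the set of fractional coordinates, and let $r=|G|$. Stop if $r=0$. Otherwise $r\ge2$, because the sum is an integer.

For $0\le y\le p$, put
$$\phi(y)=\sum_{x\in G}\sum_{z=1}^y|g_x(z)-g_x(z-1)|\le rV.$$
For each integer $i\ge0$, let $y_i$ be the least $y$ with $\phi(y)\ge4Vi$, if there is one. Then $y_0=0$, and $y_i$ can exist only for $i\le r/4$.

Consider the polytope of all $\xi'\in[0,1]^X$ that agree with $\xi$ outside $G$, have coordinate sum $m$, and satisfy
$$\sum_x(\xi'_x-\xi_x)g_x(y_i)=0$$
for every existing $y_i$ with $i\ge1$. The coordinates in $G$ are subject to at most $1+\lfloor r/4\rfloor\le r/2$ equations. Hence each vertex has at most $r/2$ fractional coordinates. The polytope contains $\xi$, so we can replace $\xi$ by a random vertex $\xi'$ with mean $\xi$.

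Given $y$, take $i=\lfloor\phi(y)/(4V)\rfloor$. Then $y_i\le y$, and
$$\Big|\sum_x(\xi'_x-\xi_x)g_x(y)\Big|=\Big|\sum_{x\in G}(\xi'_x-\xi_x)\big(g_x(y)-g_x(y_i)\big)\Big|\le\phi(y)-\phi(y_i)<4V.$$

After at most $\log|X|$ replacements, $\xi$ is the indicator vector of an $m$-element set $Y$. Each replacement preserves the mean of $\xi$ and changes $\sum_x\xi_xg_x$ by at most $4V$ in each coordinate. Both assertions follow. ∎

### Proof of Theorem 5

Write $\ell=\log N\ge1$ and $T=2^k$. Then $k\le\ell$, $kT\le N/2$ and $T\le N/2$. Choose two further orders $<_0$ and $<_T$ arbitrarily.

For nonempty $S\subseteq A$, define $F_u(S)\in\mathbb R^N$ as follows: its $y$-th coordinate is the fraction of $S$ that lies among the $y$ smallest elements of $A$ under $<_u$. Put
$$\Delta_u(S,S')=\|F_u(S)-F_u(S')\|_\infty.$$

Repeatedly bisect the integer interval $(0,T]$. Let $I=(s,t]$ be a resulting dyadic interval at depth $d$, and put
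$$m=2^d=T/|I|,\qquad\varepsilon=32\ell/m.$$
Let $U(I)$ be the set of midpoints and right endpoints of the dyadic intervals strictly containing $I$. Then $|U(I)|\le2\ell$.

A *row* on $I$ is a sequence of elements of $A$ indexed by $I$. For a set $X$ of rows, write $\operatorname{first}X$, $\operatorname{last}X$ and $\operatorname{all}X$ for its sets of first entries, last entries and all entries. A *bundle* on $I$ is a set of $m$ rows whose $T$ entries are all distinct.

**Claim.** For every such $I$ and every $P\subseteq A$ with $|P|\ge N-dT$, there is a random bundle $B$ on $I$, with entries in $P$, such that:

- **(a)** for each $i\in I$ and $c\in P$, the probability that some row has entry $c$ at index $i$ is $m/|P|$;
- **(b)** always $\Delta_u(\operatorname{all}B,P)\le4\ell\varepsilon$ for all $u\in U(I)$;
- **(c)** always $\Delta_s(\operatorname{first}B,P)\le6\varepsilon$ and $\Delta_t(\operatorname{last}B,P)\le6\varepsilon$;
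- **(d)** the expected total number of ascents in the rows is at most $256\ell(k-d)$.

The theorem is the case $d=0$, $P=A$. We prove the claim by downward induction on $d$, using the following operation.

**Thinning.** Let $X$ be a set of at least $m$ rows on $I$, with all entries distinct. For each row $x$, let $g_x$ be the concatenation of the vectors
$$F_s(\operatorname{first}\{x\}),\qquad F_t(\operatorname{last}\{x\}),\qquad\ell^{-1}F_u(\operatorname{all}\{x\})\quad(u\in U(I)).$$
Each piece is nonnegative and nondecreasing. So $\operatorname{var}(g_x)$ is at most twice the sum of their maxima, which gives
$$\operatorname{var}(g_x)\le2\big(2+|U(I)|/\ell\big)\le8.$$

Averaging $F_u$ over disjoint sets of equal size gives $F_u$ of their union. Also $|X|\le N$. Lemma 6 therefore gives a random bundle $B\subseteq X$ that retains each row with probability $m/|X|$ and always satisfies
$$\begin{aligned}
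\Delta_s(\operatorname{first}B,\operatorname{first}X)&\le\varepsilon,\\
\Delta_t(\operatorname{last}B,\operatorname{last}X)&\le\varepsilon,\\
\Delta_u(\operatorname{all}B,\operatorname{all}X)&\le\ell\varepsilon\qquad(u\in U(I)).
\end{aligned}\tag{1}$$

**Base case.** If $d=k$, then $|I|=1$ and $m=T\le N/2\le|P|$. Regard the elements of $P$ as rows of length one, and thin them. Properties (a)–(d) follow at once.

**Inductive step.** Let $d<k$, and let $r$ be the midpoint of $I$. Both halves of $I$ have parameters $2m$ and $\varepsilon/2$. For both, the set $U(\cdot)$ is $U(I)\cup\{r,t\}$.

By induction, choose a bundle $B_1$ on $(s,r]$ from $P$. Put $P'=P\setminus\operatorname{all}B_1$, so that
$$|P'|=|P|-T\ge N-(d+1)T\ge N/2.$$
Conditionally on $B_1$, use induction again to choose a bundle $B_2$ on $(r,t]$ from $P'$.

We have
$$F_u(P')-F_u(P)=\frac T{|P'|}\big(F_u(P)-F_u(\operatorname{all}B_1)\big),\qquad\frac T{|P'|}\le\frac1\ell.$$
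Property (b) for $B_1$ thus gives
$$\Delta_u(P',P)\le2\varepsilon\qquad\text{for }u\in U(I)\cup\{r,t\}.\tag{2}$$
Together with (c) for both bundles, this yields
$$\Delta_r(\operatorname{last}B_1,\operatorname{first}B_2)\le3\varepsilon+2\varepsilon+3\varepsilon=8\varepsilon.\tag{3}$$

List $\operatorname{last}B_1$ as $a_1<_r\dots<_ra_{2m}$ and $\operatorname{first}B_2$ as $b_1<_r\dots<_rb_{2m}$. Put $D=\lfloor16m\varepsilon\rfloor=\lfloor512\ell\rfloor$. By (3), at least $i-D$ of the $b$'s precede $a_i$. Hence $b_{i-D}<_ra_i$ whenever $i>D$.

For each such $i$, join the row ending in $a_i$ to the row starting with $b_{i-D}$. This creates no ascent. Pair and join the remaining rows arbitrarily. We obtain a set $X$ of $2m$ rows on $I$, with distinct entries and at most $512\ell$ new ascents. Thin $X$ to obtain $B$.

*Proof of (a).* At an index in $(s,r]$, an element $c\in P$ appears in $X$ with probability $2m/|P|$. Summing over these indices gives $\Pr(c\notin P')=T/|P|$. At an index in $(r,t]$, it therefore appears with probability
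$$\Big(1-\frac T{|P|}\Big)\frac{2m}{|P|-T}=\frac{2m}{|P|}.$$
Given $X$, each row is retained with probability $1/2$.

*Proof of (b).* For $u\in U(I)$, induction and (2) give
$$\Delta_u(\operatorname{all}X,P)\le\tfrac12(2\ell\varepsilon)+\tfrac12(2\ell\varepsilon+2\varepsilon)\le3\ell\varepsilon.$$
By (1), thinning adds at most $\ell\varepsilon$.

*Proof of (c).* By induction, (1) and (2), the two distances are at most $3\varepsilon+\varepsilon$ and $3\varepsilon+2\varepsilon+\varepsilon$, respectively.

*Proof of (d).* The expected number of ascents is at most
$$\tfrac12\big(2\cdot256\ell(k-d-1)+512\ell\big)=256\ell(k-d).$$

This proves the claim and the theorem. ∎

## 4. The lower bound

Moving from an occurrence of a letter to its next occurrence advances about $n$ positions on average. Repeating this move gives the "default paths" used in [12], which spell absent powers $c^k$. We use Theorem 5 to switch between these paths, so that no letter is repeated and almost no distance is lost. This crosses a prefix of the word using few letters. We then apply induction to the remaining suffix and the unused letters.

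### Setting up the induction

Put
$$Q=128,\qquad N=\lfloor n/3\rfloor,\qquad b=T/Q,$$
where $T$ is the largest power of two not exceeding $N/(2\log N)$. There is an absolute constant $n_0$ such that, for $n\ge n_0$, the number $b$ is a positive integer and
$$b\ge\frac n{2000\log n},\qquad T+6b\le\frac n2,\qquad3n(b+1)\le\frac{n^2}2.\tag{4}$$

Let $C=\max\{n_0,\,2\cdot10^7\}$. Put $\kappa(x)=C\log^4x$ for $x\ge1$, and $\kappa(0)=f(0)=0$. We prove
$$f(n)\ge n^2-n\kappa(n)$$
by induction on $n$. It is trivial for $n\le n_0$.

Let $n>n_0$, and let $w$ be a complete word of length $L=f(n)$. Every injective word over $[n]$ is a subsequence of $w$. For such a word $v$, let $e(v)$ be the length of the shortest prefix of $w$ containing it. If $c$ does not occur in $v$, then $e(vc)$ is the position of the first $c$ after position $e(v)$.

These positions are distinct for distinct letters $c$. Thus:

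> $(*)$ Among any $r\ge1$ letters not in $v$, some letter $c$ has $e(vc)\ge e(v)+r$.

Applying $(*)$ repeatedly gives the standard bound $L\ge n(n+1)/2$.

### Step 1: removing long gaps

Suppose that $w=xyz$, where $|y|=3n$ and $y$ omits a letter $c$. Let $p$ list the other $n-1$ letters once each. We claim that $xpz$ contains every permutation $\pi$ of $[n]\setminus\{c\}$.

This is clear if $x$ contains $\pi$. Otherwise write $\pi=\pi_1a\pi_2$, where $\pi_1$ is the longest prefix of $\pi$ contained in $x$, and $a$ is a letter. In an embedding of $\pi_1ac\pi_2$ into $w$, the letter $a$ lies beyond $x$. Hence $c$ lies in $z$, and so does $\pi_2$. Embedding $a$ in $p$ proves the claim.

Deleting $c$ from $xpz$ gives $f(n-1)\le L-2n-1$. By induction,
$$L\ge(n-1)^2-(n-1)\kappa(n-1)+2n+1\ge n^2-n\kappa(n).$$
We may therefore assume that **every $3n$ consecutive positions of $w$ contain every letter**.

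### Step 2: a track for each letter

By (4), $w$ starts with $b+1$ consecutive blocks $u_1,\dots,u_{b+1}$, each of length $3n$. From now on, $z$ denotes the suffix with $w=u_1\cdots u_bz$.

For each letter $c$, we define a *track* of occurrences of $c$,
$$s_0(c)\le s_1(c)\le\dots\le s_T(c).$$
Its *step $t$* goes from $s_{t-1}(c)$ to $s_t(c)$.

For $j\in[b]$, let $x_1<\dots<x_r$ be the positions in $w$ of the occurrences of $c$ in $u_j$. Let $x_{r+1}$ be its first occurrence in $u_{j+1}$. Put $s_{(j-1)Q}(c)=x_1$ and $s_{jQ}(c)=x_{r+1}$. Define the $Q$ steps between them as follows.

- If $r\le Q$, the first $r$ steps move successively along $x_1,\dots,x_{r+1}$. Call them *ordinary*.
- If $r>Q$, the first step moves directly from $x_1$ to $x_{r+1}$. Call it a *jump*.
- In both cases, the remaining steps stay at $x_{r+1}$. Call them *idle*.

All positions $s_t(c)$ with $(j-1)Q\le t\le jQ$ and $c\in[n]$ lie in $u_ju_{j+1}$. Any two of them therefore differ by less than $6n$.

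Let $a_c$ be the number of non-idle steps on the track of $c$. Let $H$ be the total number of jumps on all tracks. Each jump replaces at least $Q+1$ occurrences by one step, so
$$a_c\ge b,\qquad\sum_ca_c\le3nb-QH.$$
Define
$$\beta=\Big(\sum_c\frac1{a_c}\Big)^{-1},\qquad p_c=\frac\beta{a_c}.$$
The inequality between the harmonic and arithmetic means gives
$$\beta n^2\le\sum_ca_c\le3nb-QH.\tag{5}$$
In particular, $\beta\le3b/n<1$ and $p_c\le3/n\le1/N$. Also $\sum_cp_c=1$.

### Step 3: choosing which tracks to follow

The vector $(Np_c)_c$ lies in the polytope $\{\xi\in[0,1]^n:\sum_c\xi_c=N\}$. The vertices of this polytope are the indicator vectors of $N$-element sets. So there is a random $N$-element set $A\subseteq[n]$ with $\Pr(c\in A)=Np_c$.

Define $c<_tc'$ to mean $s_t(c)<s_t(c')$. This is a linear order, because different letters occupy different positions. Conditionally on $A$, apply Theorem 5 to these orders restricted to $A$. We obtain distinct random letters $c_1,\dots,c_T$ with
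$$\Pr(c_t=c)=p_c,\qquad\mathbb E[\text{number of ascents}]\le256\log^2n.\tag{6}$$

Let
$$B=\{\,c_t:t\in[T]\text{ and step }t\text{ of the track of }c_t\text{ is not idle}\,\}.$$
For fixed $c$, the events $c_t=c$ are disjoint. Hence, for every letter $c$,
$$\Pr(c\in B)=a_cp_c=\beta.\tag{7}$$

### Step 4: crossing the prefix

Starting from the empty word, we build an injective word $v$ by appending letters. We stop as soon as $e(v)\ge3nb$.

A *patch* appends a letter that lies outside $\{c_1,\dots,c_T\}$, has not yet been used, and increases $e(v)$ by at least $n/2$. A patch is always available before we stop. Indeed, fewer than $6b$ patches have then been made. By (4), at least $n-T-6b\ge n/2$ candidate letters remain, and $(*)$ applies.

Process $t=1,\dots,T$ as follows.

1. If $t=1$, or if $c_{t-1}<_{t-1}c_t$, make twelve patches.
2. Consider step $t$ of the track of $c_t$. If it is ordinary, append $c_t$. If it is a jump, make twelve patches. If it is idle, do nothing.

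We claim that, unless we have stopped, $e(v)\ge s_t(c_t)$ after processing $t$.

First, instruction 1 ensures $e(v)\ge s_{t-1}(c_t)$. For $t=1$, this follows from $s_0(c_1)\le3n$. For $t>1$, we start with $e(v)\ge s_{t-1}(c_{t-1})$. If there is no ascent, this already suffices. If there is an ascent, the missing distance is less than $6n$, and twelve patches cover it.

Instruction 2 then reaches at least $s_t(c_t)$. An ordinary step goes to the next occurrence of $c_t$, a jump has length less than $6n$, and an idle step does not move. This proves the claim.

Since $s_T(c_T)>3nb$, the process does stop with $e(v)\ge3nb$. By Step 1, each appended letter increases $e(v)$ by at most $3n$. Hence $|v|\ge b$.

Let $Z$ be the set of letters used in patches, and put $\zeta=\mathbb E|Z|$. Each of the $H$ jumps is selected with probability at most $3/n$. By (6),
$$\zeta\le12\Big(1+256\log^2n+\frac{3H}n\Big).\tag{8}$$

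### Step 5: induction on the suffix

The sets $B$ and $Z$ are disjoint, and their union contains every letter of $v$. Put $R=[n]\setminus(B\cup Z)$, so that $|R|\le n-b$. Let $z_R$ be obtained from $z$ by deleting all letters outside $R$.

For any permutation $\pi$ of $R$, the word $v\pi$ is injective and is therefore a subsequence of $w$. Since $e(v)\ge3nb$, the word $\pi$ is a subsequence of $z$. Thus $z_R$ is complete for $R$. By induction, in every outcome,
$$|z_R|\ge|R|^2-|R|\,\kappa(n-b).\tag{9}$$

By (7),
$$\mathbb E|z_R|\le(1-\beta)(L-3nb),\qquad\mathbb E|R|=(1-\beta)n-\zeta.$$
In particular,
$$\mathbb E\big[|R|^2\big]\ge(\mathbb E|R|)^2\ge(1-\beta)^2n^2-2(1-\beta)n\zeta.$$
Take expectations in (9) and divide by $1-\beta$. This gives
$$L-3nb\ge(1-\beta)n^2-2n\zeta-n\kappa(n-b).$$
Using (5) and (8), and recalling that $Q=128$, we obtain
$$\begin{aligned}
L&\ge n^2+(Q-72)H-24n(1+256\log^2n)-n\kappa(n-b)\\
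&\ge n^2-n\big(\kappa(n-b)+6168\log^2n\big).
\end{aligned}$$

Finally, (4) gives
$$\kappa(n)-\kappa(n-b)\ge C\log^3n\cdot\log\frac n{n-b}\ge C\,\frac bn\log^3n\ge\frac C{2000}\log^2n\ge6168\log^2n.$$
Therefore $L\ge n^2-n\kappa(n)$. This completes the induction and proves Theorem 2. ∎

## 5. The remaining gap

For large $n$, we have shown that
$$\tfrac15(\log n)^{1/2}\le\frac{n^2-f(n)}n\le C(\log n)^4.$$
The exact order of this ratio remains open. In particular, our results neither prove nor refute that it is of order $\log n$, as Newey's competing formula predicts.

## References

1. L. Adleman, Short permutation strings, *Discrete Math.* 10 (1974), 197–200.
2. J. Beck and T. Fiala, "Integer-making" theorems, *Discrete Appl. Math.* 3 (1981), 1–8.
3. G. Bohus, On the discrepancy of 3 permutations, *Random Structures Algorithms* 1 (1990), 215–220.
4. B. Chazelle and J. Matoušek, On linear-time deterministic algorithms for optimization problems in fixed dimension, *J. Algorithms* 21 (1996), 579–597.
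5. V. Chvátal, D. A. Klarner and D. E. Knuth, *Selected combinatorial research problems*, Report STAN-CS-72-292, Stanford University, 1972.
6. M. Engen and V. Vatter, Containing all permutations, *Amer. Math. Monthly* 128 (2021), 4–24; arXiv:1810.08252.
7. G. Galbiati and F. P. Preparata, On permutation-embedding sequences, *SIAM J. Appl. Math.* 30 (1976), 421–423.
8. J.-J. Hébrard, An algorithm for distinguishing efficiently bit-strings by their subsequences, *Theoret. Comput. Sci.* 82 (1991), 35–49.
9. D. J. Kleitman and D. J. Kwiatkowski, A lower bound on the length of a sequence containing all permutations as subsequences, *J. Combin. Theory Ser. A* 21 (1976), 129–136.
10. M. Kosche, T. Koß, F. Manea and S. Siemer, Absent subsequences in words, *Fund. Inform.* 189 (2022), 199–240.
11. P. J. Koutas and T. C. Hu, Shortest string containing all permutations, *Discrete Math.* 11 (1975), 125–132.
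12. F. Manea, T. Ringleb, S. Siemer and M. Winkler, Efficiently finding all minimal and shortest absent subsequences in a string, arXiv preprint, April 2025.
13. S. P. Mohanty, Shortest string containing all permutations, *Discrete Math.* 31 (1980), 91–95.
14. M. Newey, *Notes on a problem involving permutations as subsequences*, Report STAN-CS-73-340, Stanford University, 1973.
15. S. Radomirović, A construction of short sequences containing all permutations of a set as subsequences, *Electron. J. Combin.* 19(4) (2012), P31.
16. O. Tan, Skip letters for short supersequence of all permutations, *Discrete Math.* 345 (2022); arXiv:2201.06306.
17. O. Tan, Conjecture on supersequence lower bound related to Connell sequence, arXiv:2501.11386, 2025.
18. E. Zălinescu, Shorter strings containing all $k$-element permutations, *Inform. Process. Lett.* 111 (2011), 605–608.
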